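\documentclass{amsart}
\usepackage{amssymb}
\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmat}{Theorem~A'}
\newtheorem*{thmb}{Theorem~B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\conc{{}^\smallfrown}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\pr}{Pr}

\title{Complicated colorings, simplified}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Addressing a question of Shelah, Rinot and Zhang proved that $\square(\kappa)$ implies $\pr_1(\kappa,\kappa,\kappa,\chi)$
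whenever $\chi<\kappa$ are regular and uncountable, the critical case being $\kappa=\chi^+$.
We give a short proof that treats all cases at once and needs nothing beyond Fodor's lemma and the basic properties of clubs.
\end{abstract}
\maketitle

\section{Introduction}

This note is about the following strong failure of Ramsey's theorem.

\begin{defn}[Shelah, \cite{Sh88}]
A coloring $c:[\kappa]^2\rightarrow\theta$ \emph{witnesses} $\pr_1(\kappa,\kappa,\theta,\chi)$ if,
given a color $\tau<\theta$ and $\kappa$ many pairwise disjoint subsets of $\kappa$ of a common order type $\sigma<\chi$,
two of these sets, $a$ and $b$, satisfy $a<b$ and $c[a\times b]=\{\tau\}$.
The principle $\pr_1(\kappa,\kappa,\theta,\chi)$ says that there is such a coloring.
\end{defn}

The difficulty of obtaining a witness depends on the distance between $\chi$ and $\kappa$.
We recall the relevant results, for regular $\chi<\kappa$, and refer to \cite{RZ23} for a wider survey.

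$\br$ For $\chi^+<\kappa$, Shelah \cite{Sh97} proved $\pr_1(\chi^{++},\chi^{++},\chi^{++},\chi)$ outright,
and Rinot \cite{Ri14} derived $\pr_1(\kappa,\kappa,\kappa,\chi)$ from $\square(\kappa)$.

$\br$ For $\chi=\aleph_0$ and $\kappa=\aleph_1$, the principle is independent of the usual axioms (see \cite{Ga80}).

$\br$ For $\chi=\lambda>\aleph_0$ and $\kappa=\lambda^+$, Shelah \cite{Sh97,Sh19} asked whether the principle always holds,
singling out $\lambda=\aleph_1$ and $\lambda$ inaccessible.
It follows from $2^\lambda=\lambda^+$ \cite{RZst}, and from the existence of a nonreflecting stationary subset of $E^{\lambda^+}_{<\lambda}$ \cite{Sh21}.

\medskip

To this list, Rinot and Zhang added the next two theorems, which we reprove here.

\begin{thma}[\cite{RZ23}]
Let $\lambda$ be regular and uncountable. Then $\square(\lambda^+)$ implies $\pr_1(\lambda^+,\lambda^+,\lambda^+,\lambda)$.
Hence, $\pr_1(\aleph_2,\aleph_2,\aleph_2,\aleph_1)$ holds unless $\aleph_2$ is weakly compact in $L$.
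\end{thma}

\begin{thmat}[\cite{RZ23}]
Let $\chi<\kappa$ be regular and uncountable. Then $\square(\kappa)$ implies $\pr_1(\kappa,\kappa,\kappa,\chi)$.
\end{thmat}

The original proof of Theorem~A follows the plan of \cite{Sh21}.
It starts from a club-guessing $\square(\lambda^+)$-sequence constructed in \cite{RZ21},
and uses the analysis of walks in \cite{RZst} to establish an auxiliary principle $\U_1$.
This yields a filter on the set of colors. A generic ultrapower and a preservation theorem from \cite{HLH17}
show that the filter has $\lambda$ many disjoint positive sets,
and a further theorem raises the number of colors from $\lambda$ to $\lambda^+$.
The remaining cases of Theorem~A' are then quoted from \cite{Ri14}.

Our proof uses none of these steps. We label the ordinals, find the first place along a walk at which the largest label below $\chi$ occurs,
and read the label $n$ steps later. The right value of $n$ depends on the given sets and on the desired color, and we make no attempt to compute it.
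Thus, what we prove directly is the following.

\begin{thmb}
Let $\chi<\kappa$ be regular and uncountable, and assume $\square(\kappa)$.
Then there are colorings $c_n:[\kappa]^2\rightarrow\kappa$ $(n<\omega)$ with this property:
\begin{itemize}
\item[$(*)$] if $\mathcal A$ consists of $\kappa$ many pairwise disjoint nonempty subsets of $\kappa$, each of size less than $\chi$, and $\tau<\kappa$,
then there are $n<\omega$ and $a<b$ in $\mathcal A$ with $c_n[a\times b]=\{\tau\}$.
\end{itemize}
\end{thmb}

As $\chi$ is uncountable, countably many counterexamples can be merged into one.
It will follow that some $c_n$ is already a witness to $\pr_1(\kappa,\kappa,\kappa,\chi)$, up to renaming its colors.

Several ingredients are borrowed. Walks on ordinals are due to Todor\v{c}evi\'c \cite{To87,To07}.
The closest earlier argument is Shelah's \cite{Sh21}, as adapted to square sequences in \cite[\S3]{RZ23}.
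From it we take the use of the first maximal label, the cutting of a walk into three parts of which the middle one dominates,
and the merging of families, which serves there to show that the filter is complete.
Shelah also uses an integer to locate a step of the walk \cite[Stage~E]{Sh21},
but he obtains that integer from a strong coloring previously extracted from the filter.
The point of this note is that the integer may be left as a free parameter and fixed at the end,
by the pigeonhole argument familiar from Ulam matrices \cite{Ul30}.

\section{Preliminaries}

Throughout, $\chi<\kappa$ are regular uncountable cardinals, and $E^\kappa_\mu$ is the set of ordinals below $\kappa$ of cofinality $\mu$.
For $X\s\kappa$, let $\acc^+(X):=\{\delta<\kappa\mid \sup(X\cap\delta)=\delta>0\}$ and $\acc(X):=X\cap\acc^+(X)$.
We write $a<b$ if every element of $a$ is below every element of $b$.
A \emph{$\chi$-family} is a collection $\mathcal A$ as in $(*)$.
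Its members are bounded in $\kappa$, and it has members above any given ordinal below $\kappa$.
A \emph{word} is a finite sequence $s$ of ordinals below $\kappa$, its \emph{letters}, and $|s|$ is its length.

A \emph{$C$-sequence} is a sequence $\langle C_\beta\mid\beta<\kappa\rangle$ in which $C_0=\emptyset$, $C_{\beta+1}=\{\beta\}$,
and $C_\beta$ is a club in $\beta$ for every nonzero limit $\beta$.
It is \emph{coherent} if $C_\delta=C_\beta\cap\delta$ whenever $\delta\in\acc(C_\beta)$.
A \emph{thread} through it is a club $C\s\kappa$ such that $C_\delta=C\cap\delta$ whenever $\delta\in\acc(C)$.

\begin{defn}[Todor\v{c}evi\'c, \cite{To87}]
$\square(\kappa)$ says that some coherent $C$-sequence has no thread.
\end{defn}

The two lemmas of this section are variants of known facts, and we prove both.
The first provides the labels; compare \cite{Ri14} and \cite[Lemma~5.1]{RZ21}.

\begin{lemma}\label{labels}
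Assume $\square(\kappa)$. Then there are a coherent $C$-sequence $\langle C_\beta\mid\beta<\kappa\rangle$ and a map $g:\kappa\rightarrow\kappa$ such that:
\begin{enumerate}
\item $g(\delta)=g(\beta)$ whenever $\delta\in\acc(C_\beta)$;
\item $S_\tau:=\{\gamma\in E^\kappa_\omega\mid g(\gamma)=\tau\}$ is stationary for every $\tau<\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with a coherent $C$-sequence $\langle C_\beta\mid\beta<\kappa\rangle$ that has no thread.
For $\varepsilon<\kappa$, let $N_\varepsilon$ be the set of all $\nu<\kappa$ such that
$\min(C_\gamma\setminus\varepsilon)=\nu$ for stationarily many $\gamma\in E^\kappa_\omega$.

Suppose that each $N_\varepsilon$ is contained in some ordinal $f(\varepsilon)<\kappa$.
By Fodor's lemma, there is a club $D_\varepsilon$ such that $C_\gamma$ meets $[\varepsilon,f(\varepsilon))$ for all $\gamma\in D_\varepsilon\cap E^\kappa_\omega$.
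Let $S$ be the stationary set of all $\gamma\in E^\kappa_\omega$ that are closed under $f$ and belong to $\bigcap_{\varepsilon<\gamma}D_\varepsilon$.
If $\gamma<\delta$ are in $S$, then $C_\delta$ meets $[\varepsilon,\gamma)$ for every $\varepsilon<\gamma$,
so that $\gamma\in\acc(C_\delta)$ and $C_\gamma=C_\delta\cap\gamma$.
But then $\bigcup_{\gamma\in S}C_\gamma$ is a thread.

We may therefore fix $\varepsilon$ with $|N_\varepsilon|=\kappa$, and $\pi:\kappa\rightarrow\kappa$ with $\pi[N_\varepsilon]=\kappa$.
Replace $C_\beta$ by $C_\beta\setminus\varepsilon$ for all $\beta>\varepsilon$. The result is still a coherent $C$-sequence.
With respect to it, let $g(\beta):=\pi(\min(C_\beta))$ for $\beta>0$, and $g(0):=0$.
Clause~(1) holds by coherence, and Clause~(2) by the choice of $\pi$.
\end{proof}

Fix a $C$-sequence and a map $g$ as in the lemma.

\begin{defn}
For $\alpha\le\beta<\kappa$, the word $w(\alpha,\beta)$ lists the labels along the walk from $\beta$ down to $\alpha$.
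That is, $w(\alpha,\alpha):=\emptyset$ and, for $\alpha<\beta$,
$$w(\alpha,\beta):=\langle g(\beta)\rangle\conc w(\alpha,\min(C_\beta\setminus\alpha)).$$
\end{defn}

The second lemma is all that we need to know about walks; compare \cite[Lemma~4.7]{LHR18} and the first claim in \cite[\S3]{RZ23}.

\begin{lemma}\label{concat}
Let $\delta\le\beta<\kappa$, with $\delta$ a nonzero limit ordinal.
There are an ordinal $\varepsilon(\delta,\beta)<\delta$ and a word $u(\delta,\beta)$ such that
$$w(\alpha,\beta)=u(\delta,\beta)\conc w(\alpha,\delta)\quad\text{whenever }\varepsilon(\delta,\beta)<\alpha<\delta.$$
\end{lemma}
\begin{proof}
Fix $\delta$ and use induction on $\beta$.

$\br$ If $\beta=\delta$ or $\delta\in\acc(C_\beta)$, then $g(\beta)=g(\delta)$ and $C_\beta\cap\delta=C_\delta$.
So $w(\alpha,\beta)=w(\alpha,\delta)$ for all $\alpha<\delta$, and the empty word works.

$\br$ Otherwise, $\sup(C_\beta\cap\delta)<\delta$. Let $\beta':=\min(C_\beta\setminus\delta)$, so that $\delta\le\beta'<\beta$.
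Whenever $\sup(C_\beta\cap\delta)<\alpha<\delta$, we have $w(\alpha,\beta)=\langle g(\beta)\rangle\conc w(\alpha,\beta')$.
So take $u(\delta,\beta):=\langle g(\beta)\rangle\conc u(\delta,\beta')$ and
$\varepsilon(\delta,\beta):=\max\{\sup(C_\beta\cap\delta),\varepsilon(\delta,\beta')\}$.
\end{proof}

\section{Theorem~B}

The \emph{height} of a word $s$ is $\hgt(s):=\max(\{0\}\cup(\im(s)\cap\chi))$, an ordinal below $\chi$.
Its \emph{peak} $p(s)$ is the least $k<|s|$ with $s(k)=\hgt(s)$, or $0$ if there is no such $k$.
For $n<\omega$ and $\alpha<\beta<\kappa$, write $s:=w(\alpha,\beta)$ and define
$$c_n(\alpha,\beta):=\begin{cases}s(p(s)+n),&\text{if }p(s)+n<|s|;\\ 0,&\text{otherwise}.\end{cases}$$

\begin{thm}\label{main}
The colorings $\langle c_n\mid n<\omega\rangle$ satisfy $(*)$.
\end{thm}
\begin{proof}
Let a $\chi$-family $\mathcal A$ and a color $\tau<\kappa$ be given.
We shall choose, from the top down, sets $a,b\in\mathcal A$ and ordinals with $a<\{\gamma\}<\{\zeta\}<\{\delta\}<b$.
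The label of $\gamma$ will be $\tau$, and the label of $\zeta$ will force the peak into the part of the walk between $\delta$ and $\gamma$.
We first prepare the candidates for $\gamma$.

\begin{claim}
There are $i<\chi$ and an unbounded $\Gamma\s S_\tau$ such that, for all $\gamma\in\Gamma$ and $\varepsilon<\gamma$,
some $a\in\mathcal A$ with $a\s(\varepsilon,\gamma)$ satisfies $\hgt(w(\alpha,\gamma))\le i$ for all $\alpha\in a$.
\end{claim}
\begin{proof}
Let $D$ be the club of all nonzero $\gamma<\kappa$ such that every interval $(\varepsilon,\gamma)$ with $\varepsilon<\gamma$ contains a member of $\mathcal A$.
For $\gamma\in S_\tau\cap D$, this is witnessed by $\cf(\gamma)<\chi$ many members of $\mathcal A$.
Their union has size less than $\chi$, so some $i_\gamma<\chi$ bounds $\hgt(w(\alpha,\gamma))$ for all $\alpha$ in that union.
As $\chi<\kappa$, the map $\gamma\mapsto i_\gamma$ is constant on an unbounded $\Gamma\s S_\tau\cap D$.
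\end{proof}

For each $j<\chi$, the set $X_j:=S_j\cap\acc^+(\Gamma)$ is stationary.
So we may pick $\delta\in E^\kappa_\chi\cap\bigcap_{j<\chi}\acc^+(X_j)$, and then $b\in\mathcal A$ with $\min(b)>\delta$.
Since $|b|<\chi=\cf(\delta)$, the ordinal $\varepsilon_0:=\sup_{\beta\in b}\varepsilon(\delta,\beta)$ is below $\delta$,
and there is $j<\chi$ such that
$$j>i\quad\text{and}\quad j>\hgt(u(\delta,\beta))\text{ for all }\beta\in b.$$
Now choose, in turn:
\begin{itemize}
\item $\zeta\in X_j$ with $\varepsilon_0<\zeta<\delta$;
\item $\gamma\in\Gamma$ with $\max\{\varepsilon_0,\varepsilon(\zeta,\delta)\}<\gamma<\zeta$;
\item $a\in\mathcal A\cap\mathcal P(\gamma)$ with $\min(a)>\max\{\varepsilon_0,\varepsilon(\zeta,\delta),\varepsilon(\gamma,\zeta)\}$,
such that $\hgt(w(\alpha,\gamma))\le i$ for all $\alpha\in a$.
\end{itemize}
Put $v:=u(\zeta,\delta)\conc u(\gamma,\zeta)$ and $n:=|v|-p(v)$. It remains to check the following.

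\begin{claim}
$c_n(\alpha,\beta)=\tau$ for all $\alpha\in a$ and $\beta\in b$.
\end{claim}
\begin{proof}
Three applications of Lemma~\ref{concat} give
$$s:=w(\alpha,\beta)=u(\delta,\beta)\conc v\conc w(\alpha,\gamma).$$
Both outer parts have height less than $j$.
The word $w(\alpha,\zeta)=u(\gamma,\zeta)\conc w(\alpha,\gamma)$ begins with $g(\zeta)=j$.
As $\hgt(w(\alpha,\gamma))<j<\chi$, this letter does not occur in $w(\alpha,\gamma)$, so it occurs in $u(\gamma,\zeta)$.
Thus $\hgt(v)\ge j$, and it follows that $p(s)=|u(\delta,\beta)|+p(v)$.
Therefore $p(s)+n=|u(\delta,\beta)|+|v|$, which is the position in $s$ of the first letter of $w(\alpha,\gamma)$.
That letter is $g(\gamma)=\tau$.
\end{proof}

So $a<b$ and $c_n[a\times b]=\{\tau\}$.
\end{proof}

\section{Connecting Theorem~B with $\pr_1$}

The last step involves neither squares nor walks.

\begin{prop}\label{merge}
If some sequence $\langle c_n\mid n<\omega\rangle$ satisfies $(*)$, then $\pr_1(\kappa,\kappa,\kappa,\chi)$ holds.
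\end{prop}
\begin{proof}
Let $T_n$ be the set of all $\tau<\kappa$ such that \emph{every} $\chi$-family has members $a<b$ with $c_n[a\times b]=\{\tau\}$.
We claim that $\bigcup_{n<\omega}T_n=\kappa$.

Suppose that $\tau<\kappa$ lies in no $T_n$, and for each $n$ let $\mathcal A_n$ be a $\chi$-family witnessing $\tau\notin T_n$.
By recursion on $\xi<\kappa$, choose $a^\xi_n\in\mathcal A_n$ for all $n<\omega$,
in such a way that the unions $a^\xi:=\bigcup_{n<\omega}a^\xi_n$ satisfy $a^\eta<a^\xi$ for $\eta<\xi$.
Since $\chi$ is regular and uncountable, $\{a^\xi\mid\xi<\kappa\}$ is a $\chi$-family.
By $(*)$, there are $n<\omega$ and $\eta<\xi$ with $c_n[a^\eta\times a^\xi]=\{\tau\}$.
Then $a^\eta_n<a^\xi_n$ and $c_n[a^\eta_n\times a^\xi_n]=\{\tau\}$, contrary to the choice of $\mathcal A_n$.

Consequently, some $T_n$ has size $\kappa$. Take $\psi:\kappa\rightarrow\kappa$ with $\psi[T_n]=\kappa$.
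By the definition of $T_n$, the coloring $\psi\circ c_n$ witnesses $\pr_1(\kappa,\kappa,\kappa,\chi)$.
\end{proof}

\begin{proof}[Proof of Theorems A and A']
Theorem~A' is the combination of Theorem~B and Proposition~\ref{merge}.
Its instance $(\kappa,\chi)=(\lambda^+,\lambda)$ is the first assertion of Theorem~A.
The second assertion follows, as in \cite{RZ23}, from the classical fact that $\square(\kappa)$ holds
for every regular uncountable $\kappa$ that is not weakly compact in $L$ (see \cite{To87}).
\end{proof}

\begin{remark}
The same argument proves the theorem of \cite{Sh21}.
Let $\kappa=\chi^+$, and let $S\s E^\kappa_{<\chi}$ be a nonreflecting stationary set of limit ordinals.
Split $S$ into stationary sets $\langle S_\tau\mid\tau<\kappa\rangle$, and let $g:\kappa\rightarrow\kappa$ take the value $\tau$ on $S_\tau$.
Choose a $C$-sequence with $\otp(C_\beta)\le\chi$ and $\acc(C_\beta)\cap S=\emptyset$ for all $\beta$.
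For $\delta\in S\cup E^\kappa_\chi$, the case $\delta\in\acc(C_\beta)$ never arises, so Lemma~\ref{concat} holds at $\delta$ without coherence.
The proof of Theorem~\ref{main} applies that lemma only at such ordinals, and hence goes through unchanged.
\end{remark}

\end{document}
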